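\documentclass[a4paper,11pt]{amsart}

\usepackage{amsfonts,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\bea}{b}
\DeclareMathOperator{\nbea}{nb}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[Counting Beauville and non-Beauville $p$-groups]
{On a short way of counting Beauville and non-Beauville $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Beauville groups; finite $p$-groups; enumeration}

\begin{abstract}
Fern\'andez-Alcober, G\"ul and Vannacci proved that, for $p\ge 5$, there are at least
$p^{t^2/4+o(t^2)}$ Beauville groups of order $p^t$, and that the same bound holds for
$2$-generator non-Beauville groups.
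We give a short and self-contained proof of their theorem.
It works for every prime, and it replaces the constant $1/4$ by $1/2$, which is best possible.
\end{abstract}

\maketitle

\section{Introduction}

Let a finite group $G$ act faithfully on two complex algebraic curves $C_1$ and $C_2$ of genus
greater than $1$, so that each quotient map $C_i\to C_i/G$ is a covering of the projective line
with three branch points.
When the diagonal action on $C_1\times C_2$ is free, one calls $(C_1\times C_2)/G$ an unmixed
\emph{Beauville surface}, and $G$ a \emph{Beauville group}.

We only need the algebraic description of these groups.
By a \emph{spherical triple} of $G$ we mean three elements that generate $G$ and have product $1$.
Two spherical triples $T_1$ and $T_2$ form a \emph{Beauville structure} if
\[
\langle t_1\rangle^g\cap\langle t_2\rangle=1
\quad\text{whenever $t_1\in T_1$, $t_2\in T_2$ and $g\in G$,}
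\]
and the Beauville groups are the non-trivial finite groups that have such a structure.
All of them can be generated by two elements.

Beauville groups have been classified within several families.
The abelian ones are the groups $C_n\times C_n$ with $n>1$ prime to $6$ (Catanese \cite{cat}), and
$A_5$ is the only non-abelian finite simple group that is not Beauville (Guralnick and Malle \cite{GM}).
Fern\'andez-Alcober and G\"ul \cite{FG} settled the case of $p$-groups with a well-behaved power map.
For arbitrary $p$-groups, one can ask how many groups there are of each kind.
Let $f_2(p^t)$ be the number of isomorphism classes of $2$-generator groups of order $p^t$, of which
$\bea(p^t)$ are Beauville and $\nbea(p^t)$ are not.
Jaikin-Zapirain \cite{J} showed that, for $p$ fixed and $t\to\infty$,
\begin{equation}
\label{jaikin}
p^{\frac14t^2+o(t^2)}\le f_2(p^t)\le p^{\frac12t^2+o(t^2)}.
\end{equation}
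The main theorem of Fern\'andez-Alcober, G\"ul and Vannacci \cite{FGV} states that, for $p\ge5$,
each of $\bea(p^t)$ and $\nbea(p^t)$ satisfies the lower bound in \eqref{jaikin}.
Their proof refines Jaikin-Zapirain's construction, and decides which of the resulting groups are
Beauville through a detailed study of their power-commutator structure.
Our purpose is to give a simpler proof, which also yields a stronger result.

\begin{main}
For every prime $p$, we have
\[
\bea(p^t)\ge p^{\frac12t^2+o(t^2)}
\qquad\text{and}\qquad
\nbea(p^t)\ge p^{\frac12t^2+o(t^2)}.
\]
\end{main}

The proof uses neither \eqref{jaikin} nor any result of \cite{FGV}.
It needs only the Nielsen--Schreier theorem and basic facts about finite $p$-groups.
Comparison with the upper bound in \eqref{jaikin} shows that $\bea(p^t)$, $\nbea(p^t)$ and $f_2(p^t)$
are all of the form $p^{\frac12t^2+o(t^2)}$.
As far as we know, this is new even for $f_2(p^t)$.

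The idea is to separate the counting from the Beauville condition.
In Section 2 we construct many $2$-generator $p$-groups of small exponent, parametrised by block
triangular matrices.
We never need to know whether they are Beauville groups.
Instead, we take a subdirect product of each with a small group $B$ of larger exponent, and we see in
Section 3 that a suitable $B$ forces either answer: we can use $C_\ell$ to obtain a non-Beauville
group and, for $p\ge5$, $C_\ell\times C_\ell$ to obtain a Beauville group.
In Section 4 we adjust the order to $p^t$ and count.

Several ingredients come from earlier work.
The plan of counting submodules of a free module inside a section of a free group is
Jaikin-Zapirain's \cite{J}, and is also followed in \cite{FGV}.
The particular section that we use, the second lower $p$-central factor of a subgroup of large index,
was used by Barnea and Schlage-Puchta \cite{BS} to extend Mann's lower bound \cite{M} for normal
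subgroup growth.
Our matrices are an easy instance of the normal forms for modules with marked generators that
appear in Reineke \cite{R}.
The way we lift Beauville structures is a variant of a lemma of Fuertes and Jones
\cite[Lemma 4.2]{FJ}, and the way we exclude them, by a subgroup of order $p$ common to all spherical
triples, is also the one used in \cite{FGV}.

The problem of bounding $\bea(p^t)$ for $p=2$ and $3$ was left open in \cite{FGV}.
Here these primes only require another choice of $B$.
Readers interested in $p\ge5$ may skip all but the first paragraph of the proof of Lemma \ref{B}.

\section{Commutators and free quotients of a lower $p$-central factor}

Throughout, $p$ is a fixed prime, $F$ is the free group on $x$ and $y$, and modules are right modules.
We write $u^v=v^{-1}uv$ and $[u,v]=u^{-1}u^v$.
The lower $p$-central series of a group $N$ is given by $P_1(N)=N$ and
$P_{i+1}(N)=P_i(N)^p[P_i(N),N]$.
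A subgroup $N$ of index $m$ in $F$ is free of rank $m+1$, and so
\begin{equation}
\label{schreier}
|N:P_2(N)|=p^{m+1}.
\end{equation}
If $N$ is normal, then conjugation makes $P_2(N)/P_3(N)$ into an $\F_p[F/N]$-module.
We first show that, for suitable $N$, this module has a large free quotient.

\begin{lem}
\label{free}
Let $G=F/N$ be a $p$-group of order $m$, and suppose that some power $z$ of $x$ generates a central
subgroup of index $c$ in $G$.
Put $A=\F_p[G]$ and $D=P_2(N)/P_3(N)$.
Then the $A$-module $D$ maps onto $A^r$ for every positive integer $r\le m/2-3c$.
\end{lem}

\begin{proof}
Let $\nu=\sum_{h\in G}h\in A$.
It suffices to prove that $\dim D\nu\ge r$.
Indeed, we can then choose a linear map $\theta\colon D\to\F_p^r$ with $\theta(D\nu)=\F_p^r$, and
\[
D\longrightarrow A^r,\qquad d\longmapsto\sum_{h\in G}\theta(dh^{-1})\,h
\]
is a module homomorphism.
Modulo the augmentation ideal of $A$ it becomes the surjection $d\mapsto\theta(d\nu)$.
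As this ideal is nilpotent, the homomorphism is onto.

To estimate $\dim D\nu$, we construct a linear map $\lambda\colon D\to A$.
Let $\delta\colon F\to A$ be the Fox derivative with respect to $y$, that is, the map with
\[
\delta(x)=0,\qquad\delta(y)=1,\qquad\delta(uv)=\delta(u)v+\delta(v).
\]
(It is the second component of a homomorphism $F\to G\ltimes A$.)
Its restriction to $N$ is a homomorphism, and $\delta(u^g)=\delta(u)g$ for $u\in N$ and $g\in F$.
The element $w=[z,y]$ lies in $N$, and by applying $\delta$ to $zy=yzw$ we get $\delta(w)=1-z$.
Thus, if $\alpha(u)\in\F_p$ denotes the coefficient of $1$ in $\delta(u)$, we have
\begin{equation}
\label{w}
\delta(w^h)=(1-z)h
\qquad\text{and}\qquad
\sum_{h\in G}\alpha(w^h)\,h=1-z^{-1}.
\end{equation}
Here an element of $G$ in an exponent stands for any of its preimages in $F$.

Let $U$ be the Heisenberg-type group $\F_p\times A\times A$ with multiplication
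\[
(i,a,b)(i',a',b')=(i+i',\,a+a',\,b+b'+ia').
\]
Then $P_2(U)$ lies in the last factor, and $P_3(U)=1$.
Since $N$ is free, the homomorphism $(\alpha,\delta)\colon N\to\F_p\times A$ lifts to a homomorphism
$N\to U$.
This induces a linear map $\lambda\colon D\to A$ such that
\[
\lambda([u,v])=\alpha(u)\delta(v)-\alpha(v)\delta(u)
\quad\text{for all $u,v\in N$.}
\]
By \eqref{w}, and since $z$ is central in $G$, for every $g\in G$ we have
\begin{equation}
\label{trace}
\begin{split}
\lambda([w,w^g]\nu)
&=\sum_{h\in G}\alpha(w^h)(1-z)gh-\sum_{h\in G}\alpha(w^{gh})(1-z)h\\
&=(1-z)(1-z^{-1})(g-g^{-1}).
\end{split}
\end{equation}
Each of the $c$ cosets of the central cyclic subgroup $\langle z\rangle$ of $G$ contains at most two
solutions of $g^2=1$.
Hence the elements $g-g^{-1}$ span a subspace of $A$ of dimension at least $(m-2c)/2$.
Multiplication by either $1-z$ or $1-z^{-1}$ on $A$ has a kernel of dimension $c$, spanned by the
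sums of these cosets.
So \eqref{trace} gives $\dim D\nu\ge m/2-3c\ge r$.
\end{proof}

We now obtain many quotients of $F$ by writing down many quotients of $A^r$.

\begin{pro}
\label{many}
Fix an integer $k\ge2$.
If $m$ is a sufficiently large power of $p$ and $r$ is an integer with $1\le r\le m/3$, then $F$ has
at least $p^{\binom k2r^2}$ normal subgroups $W$ such that
\[
|F:W|=m\,p^{m+1+kr}
\qquad\text{and}\qquad
\exp F/W\le p^2m.
\]
\end{pro}

\begin{proof}
Let $q$ be the order of the finite $p$-group $Q=F/P_k(F)$, and let $\Gamma$ be the image of $F$ in
$Q\times\Z$ under $x\mapsto(\overline x,1)$ and $y\mapsto(\overline y,0)$.
The image $(\overline 1,q)$ of $z=x^q$ generates a central subgroup of $\Gamma$, whose index $c$
divides $q^2$.
For any power $m\ge18c$ of $p$, the group $G=\Gamma/\langle z^{m/c}\rangle$ has order $m$, and we can
write $G=F/N$ with $N\le P_k(F)$.
Put $A=\F_p[G]$.
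Since $m/3\le m/2-3c$, Lemma \ref{free} provides a surjection of modules $P_2(N)/P_3(N)\to A^r$.

A submodule of codimension $kr$ in $A^r$ therefore pulls back to a normal subgroup $W$ of $F$ that
contains $P_3(N)$ and has index $p^{kr}$ in $P_2(N)$.
By \eqref{schreier}, $W$ has the required index in $F$, and $\exp F/W\le\exp F/P_3(N)\le p^2m$.
It remains to find $p^{\binom k2r^2}$ such submodules.

Let $V=V_1\oplus\dots\oplus V_k$, where each $V_i$ is a copy of $\F_p^r$, and let $J$ be the algebra
of all linear maps of $V$ that send each $V_i$ into $\bigoplus_{j>i}V_j$.
Then $|J|=p^{\binom k2r^2}$ and $J^k=0$.
Let $X\in J$ be the shift, which maps $V_i$ identically onto $V_{i+1}$ for $i<k$.
For every $Y\in J$, we get an $F$-module $V_Y$ by letting $x$ and $y$ act on $V$ as $1+X$ and $1+Y$.
By induction, $P_i(F)$ acts by elements of $1+J^i$.
Hence $N$ acts trivially, and $V_Y$ is an $A$-module.

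Since $V_i=V_1X^{i-1}$, the homomorphism $A^r\to V_Y$ that takes the standard basis of $A^r$ to that
of $V_1$ is onto, and its kernel has codimension $kr$.
If $Y$ and $Y'$ give the same kernel, then there is a module isomorphism $V_Y\to V_{Y'}$ fixing $V_1$
pointwise.
It commutes with $X$, so it is the identity of $V$, and consequently $Y=Y'$.
\end{proof}

\section{Producing Beauville and non-Beauville $p$-groups}

If $g\ne1$ is an element of a finite $p$-group, let $\Omega(g)$ be the subgroup of order $p$ of
$\langle g\rangle$.
Two spherical triples $T_1$ and $T_2$ with non-trivial entries form a Beauville structure exactly
when $\Omega(t_1)$ and $\Omega(t_2)$ are never conjugate, for $t_1\in T_1$ and $t_2\in T_2$.

\begin{lem}
\label{subdirect}
Let $H$ and $B$ be finite $p$-groups, and let $E$ be a $2$-generator subgroup of $H\times B$ that
projects onto $B$.
\begin{enumerate}
\item
If $B$ is cyclic of order greater than $\exp H$, then $E$ is not a Beauville group.
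\item
If $B$ has a Beauville structure whose six entries have order greater than $\exp H$, then $E$ is a
Beauville group.
\end{enumerate}
\end{lem}

\begin{proof}
If $g=(h,b)\in E$ and $o(b)>\exp H$, then $h^{o(b)/p}=1$, and so
\begin{equation}
\label{omega}
\Omega(g)=1\times\Omega(b).
\end{equation}

(i)
Every spherical triple of $E$ has an entry $g$ that projects to a generator of $B$.
By \eqref{omega}, the subgroup $\Omega(g)$ is the same for all such $g$.

(ii)
By (i) with $H=1$, the group $B$ is not cyclic.
Thus $E/\Phi(E)\to B/\Phi(B)$ is an isomorphism, and any lift of a generating pair of $B$ generates $E$.
By lifting two entries and solving for the third, we can lift both given triples to spherical
triples of $E$.
These form a Beauville structure by \eqref{omega}.
\end{proof}

Next we supply small groups $B$ for use in (ii).
For $p\ge5$ they are Catanese's abelian groups.
For the other primes they are modelled on the Magnus embedding.

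\begin{lem}
\label{B}
For every power $\ell>1$ of $p$, there is a $p$-group $B$ of order at most $p^4\ell^{2p^4}$ with a
Beauville structure whose six entries have order at least $\ell$.
\end{lem}

\begin{proof}
If $p\ge5$, take $B=(\Z/\ell\Z)^2$ and the spherical triples
\[
\big((1,0),(0,1),(-1,-1)\big)
\qquad\text{and}\qquad
\big((1,2),(1,4),(-2,-6)\big).
\]
Modulo $p$, the six entries span lines with the distinct slopes $0,\infty,1,2,4,3$.
So they have order $\ell$, and they give six different subgroups $\Omega(g)$.

Now let $p=2$ or $3$.
Put $S=\langle\sigma\rangle\times\langle\tau\rangle\cong C_{p^2}\times C_{p^2}$ and
$R=(\Z/\ell\Z)[S]$.
The ring $R$ is local, and its units are the elements whose coefficient sum is prime to $p$.
Let $B$ be the subgroup of $S\ltimes R^2$ generated by $a=(\sigma,(1,0))$ and $b=(\tau,(0,1))$, so
that $|B|\le p^4\ell^{2p^4}$.
The pairs $(a,b)$ and $(ab^p,a^pb^{1+p})$ agree modulo $\Phi(B)$, so both extend to spherical triples.
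The entries of these triples have images $\sigma^i\tau^j$ in $S$, where up to sign $(i,j)$ runs through
\begin{equation}
\label{vectors}
(1,0),\ (0,1),\ (1,1)
\qquad\text{and}\qquad
(1,p),\ (p,1+p),\ (1+p,1+2p).
\end{equation}

Let $g=(\rho,v)$ be one of the entries, with $\rho=\sigma^i\tau^j$.
Then $\rho$ has order $p^2$.
The two coordinates of $v$ have coefficient sums $i$ and $j$ modulo $p$, so one of them is a unit.
We have $g^{p^2}=(1,v\hat\rho)$, where $\hat\rho$ is the sum of the elements of $\langle\rho\rangle$.
Hence $g$ has order $p^2\ell$, and $\Omega(g)$ is generated by the vector $(\ell/p)v\hat\rho$.
The stabiliser of this vector in $S$ is that of $(\ell/p)\hat\rho$, namely $\langle\rho\rangle$.
As $S$ is abelian, it follows that the conjugacy class of $\Omega(g)$ determines $\langle\rho\rangle$.
Finally, entries of different triples give different subgroups $\langle\rho\rangle$, because none of
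the nine determinants formed with one vector from each list in \eqref{vectors} is divisible by $p^2$.
\end{proof}

\section{Asymptotic bounds}

We now apply Lemma \ref{subdirect} to the groups of Proposition \ref{many}, after enlarging them
slightly so as to reach the order $p^t$.

\begin{proof}[Proof of the Main Theorem]
Fix an integer $k\ge3p^4$, and let $t$ be sufficiently large in terms of $p$ and $k$.
Define a power $m$ of $p$ and an integer $r$ by
\[
\frac{3t}{k}\le m<\frac{3pt}{k}
\qquad\text{and}\qquad
r=\Big\lfloor\frac{t-2m}{k}\Big\rfloor.
\]
Then $p^3m<t$ and $1\le r\le m/3$.
Proposition \ref{many} gives a set $\mathcal W$ of $p^{\binom k2r^2}$ normal subgroups $W$ of $F$,
all with $\exp F/W\le p^2m$ and of index $p^s$, where $s=\log_pm+m+1+kr$.
Since $2m\le t-kr<2m+k$ and $m$ is large, we have
\[
m/2\le t-s\le2m.
\]

Let $\ell$ be the least power of $p$ with $\ell\ge t$.
In order to count non-Beauville groups we take $B=C_\ell$, and in order to count Beauville groups we
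take $B$ as in Lemma \ref{B}.
Write $B=F/K$.
In both cases $\log_p|B|=O(\log t)$, and so $|B|\le p^{m/2}$.

Let $W\in\mathcal W$.
By \eqref{schreier}, and since $s\ge t/2$, we have
\[
|F:W\cap K|\le p^s|B|\le p^t\le p^{p^s+1}=|W:P_2(W)|\le|F:P_2(W)\cap K|.
\]
As $F/P_2(W)$ is a finite $p$-group, we can descend from $W$ to $P_2(W)$ through normal subgroups of
$F$ in steps of index $p$.
Each step multiplies the index of the intersection with $K$ by $1$ or $p$.
Hence, for some term $W^*$ of this chain, the group
\[
E_W=F/(W^*\cap K)
\]
has order exactly $p^t$.
This group embeds in $F/W^*\times B$ and projects onto $B$, and
\[
\exp F/W^*\le p^3m<t\le\ell.
\]
By Lemma \ref{subdirect}, the groups $E_W$ are all non-Beauville for the first choice of $B$, and all
Beauville for the second.

If $E_W$ is isomorphic to a given group $E$, then $W$ is the preimage of a subgroup of order
$p^{t-s}$ under an epimorphism $F\to E$.
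There are at most $p^{2t}$ epimorphisms.
There are at most $p^{2mt}$ such subgroups, since each can be generated by $t-s\le2m$ elements.
Therefore the groups $E_W$ fall into at least
\[
p^{\binom k2r^2-2mt-2t}
\]
isomorphism classes.
Now $2m<6pt/k$ and $r\ge(1-6p/k)t/k-1$, so that
\[
\liminf_{t\to\infty}\frac{\log_p\min\{\bea(p^t),\nbea(p^t)\}}{t^2}
\ge\frac12\Big(1-\frac1k\Big)\Big(1-\frac{6p}{k}\Big)^2-\frac{6p}{k}.
\]
The theorem follows by letting $k$ tend to infinity.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BS}
Y.\ Barnea and J.-C.\ Schlage-Puchta,
Large normal subgroup growth and large characteristic subgroup growth,
arXiv:1703.07866.

\bibitem{cat}
F.\ Catanese,
Fibred surfaces, varieties isogenous to a product and related moduli spaces,
\textit{Amer.\ J.\ Math.} \textbf{122} (2000), 1--44.

\bibitem{FG}
G.A.\ Fern\'andez-Alcober and \c{S}.\ G\"ul,
Beauville structures in finite $p$-groups,
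\textit{J.\ Algebra} \textbf{474} (2017), 1--23.

\bibitem{FGV}
G.A.\ Fern\'andez-Alcober, \c{S}.\ G\"ul and M.\ Vannacci,
On the asymptotic behaviour of the number of Beauville and non-Beauville $p$-groups,
\textit{Proc.\ London Math.\ Soc.} \textbf{120} (2020), 220--241; arXiv:1810.10986.

\bibitem{FJ}
Y.\ Fuertes and G.A.\ Jones,
Beauville surfaces and finite groups,
\textit{J.\ Algebra} \textbf{340} (2011), 13--27.

\bibitem{GM}
R.\ Guralnick and G.\ Malle,
Simple groups admit Beauville structures,
\textit{J.\ London Math.\ Soc.} \textbf{85} (2012), 694--721.

\bibitem{J}
A.\ Jaikin-Zapirain,
The number of finite $p$-groups with bounded number of generators,
in \textit{Finite Groups 2003}, de Gruyter, Berlin, 2004.

\bibitem{M}
A.\ Mann,
Enumerating finite groups and their defining relations,
\textit{J.\ Group Theory} \textbf{1} (1998), 59--64.

\bibitem{R}
M.\ Reineke,
Cohomology of noncommutative Hilbert schemes,
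\textit{Algebr.\ Represent.\ Theory} \textbf{8} (2005), 541--561.

\end{thebibliography}

\end{document}
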